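\documentclass[oneside,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathbb A}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cF}{\mathcal F}
\newcommand{\cD}{\mathcal D}
\newcommand{\cW}{\mathcal W}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fn}{\check{\mathfrak n}}
\newcommand{\sA}{\mathsf A}
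\newcommand{\sC}{\mathsf C}
\newcommand{\bs}{\mathbf s}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Speh}{Speh}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\re}{Re}

\title{Periods of Eisenstein series and integrals of $L$-values over fixed loci}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We evaluate the period on $\GL_{2n+m}$ dual to $\check X=\GL_{2n+m}/\GL_n\times\GL_{n+m}$ on the whole automorphic spectrum, for all $n\ge1$ and $m\ge0$. Lu and Xi treated cuspidal Eisenstein series under a regularity hypothesis. We allow residual inducing data and make no assumption on the fixed locus of the parameter. When the fixed locus is finite, the period is the sum of $L$-values predicted by Ben-Zvi, Sakellaridis and Venkatesh. In general, the period of a concentrating wave packet grows with an exponent equal to half the dimension of the fixed locus. The leading coefficient is an integral of $L$-values over the compact form of that locus, and it is non-zero whenever the locus is non-empty.
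\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The numerical conjecture of BZSV}

Ben-Zvi, Sakellaridis and Venkatesh \cite{BZSV} attach to a suitable Hamiltonian $G$-variety both an automorphic period and a dual variety $\check M$. They predict that the dual variety computes the period. Their Conjectures 14.2.1 and 14.3.5 are stated over function fields, and in outline they read as follows.

\begin{conjecture}[Ben-Zvi--Sakellaridis--Venkatesh]\label{conj}
Let $\check M=T^*\check X$, and let $f$ be a suitably normalized unramified automorphic form. Suppose that its parameter has finitely many fixed points on $\check X$ (in the tempered case) or on the Slodowy slice of $\check M$ (in the non-tempered case). Then the period of $f$ is a sum, over the fixed points, of $L$-values built from the tangent spaces.
\end{conjecture}

Lu and Xi proved a number field version for $\check X=\GL_{2n+m}/\GL_n\times\GL_{n+m}$. They first treated $m=1$ and maximal parabolic subgroups \cite{LX1}, and then all $m\ge0$ and all parabolic subgroups \cite{LX}. Li \cite{Li} has since obtained a similar theorem for a period of Bump--Friedberg type, also under a regularity hypothesis.

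In \cite{LX} the inducing representation $\pi$ is cuspidal. Moreover, the fixed locus must be finite not only for $\pi$, but also for the twist $\pi_0$ of $\pi$ which is trivial on the connected split centre $A_P^\infty$. As the authors point out, this is more than Conjecture \ref{conj} asks. It excludes, for example, every unramified Borel Eisenstein series over $\mathbb Q$.

This article removes all three restrictions: the condition on $\pi_0$, the cuspidality of $\pi$, and the finiteness of the fixed locus. Without the last one we are outside the scope of Conjecture \ref{conj}, and the finite sum becomes an integral.

\subsection{The main result}

\subsubsection{The period}

Let $F$ be a number field with ad\`ele ring $\A$, and let $\psi$ be a non-trivial character of $\A/F$. Put $G_k=\GL_k$. Let $n\ge1$, $m\ge0$ and $G=G_{2n+m}$. The upper left corner of $G$ contains the group $H=\Sp_{2n}$ of the form $\begin{psmallmatrix}&J\\-J&\end{psmallmatrix}$, where $J$ is the antidiagonal matrix of ones. For $m\geq 1$, let $U$ be the unipotent radical of the standard parabolic subgroup of type $(2n+1,1,\dots,1)$. For $m=0$, fix $\Phi\in\cS(\A^{2n})$. The period of a Schwartz function $f\in\cS([G])$ is the absolutely convergent integral
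\[
\cP(f)=\begin{cases}
\displaystyle\int_{[H]}\int_{[U]}f(uh)\,\psi^{-1}\Big(\sum_{i>2n}u_{i,i+1}\Big)\,du\,dh,&m\ge1,\\[3mm]
\displaystyle\int_{[H]}f(h)\sum_{v\in F^{2n}}\Phi(vh)\,dh,&m=0.
\end{cases}
\]

\subsubsection{The fixed locus}

Let $P$ be a standard parabolic subgroup with Levi factor $M_P=G_{n_1}\times\dots\times G_{n_k}$. Let $\pi=\pi_1\boxtimes\dots\boxtimes\pi_k$ be any unitary discrete automorphic representation of $M_P$. By \cite{MW89} we have $\pi_i=\Speh(\tau_i,d_i)$, where $\tau_i$ is unitary cuspidal on $G_{r_i}$ and $n_i=r_id_i$.

Let $\Gamma$ be the product of the unitary groups $\mathrm U(r_i)$, with one factor for each distinct $\tau_i$. It stands in for the hypothetical Langlands group. The Arthur parameter is the representation
\[
\C^{2n+m}=\bigoplus_i\C^{r_i}\otimes\Sym^{d_i-1}
\]
of $\Gamma\times\SL_2$. Let $\mathbf e,\mathbf f$ be the images of the standard nilpotent elements of $\mathfrak{sl}_2$. We identify $\check X$ with the variety of involutions of $\C^{2n+m}$ of trace $m$, and put
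\begin{align*}
\Fix(\pi)&=\{x\in\check X: x\text{ commutes with }\Gamma\text{ and anticommutes with }\mathbf e,\mathbf f\},\\
\fp_x&=\{Y\in\mathfrak{gl}_{2n+m}:Y\mathbf e=\mathbf eY,\ Yx=-xY\}.
\end{align*}
If $\pi$ is cuspidal, these are the usual fixed locus and the tangent space $T_x\check X$.

Let $D=\dim\Fix(\pi)$, with $D=0$ if $\Fix(\pi)$ is empty. Let $\Fix_c(\pi)$ be the set of elements of $\Fix(\pi)$ that are Hermitian for a $\Gamma\times\mathrm{SU}(2)$-invariant inner product. It lies in the Grassmannian of $n$-planes, which we give the Fubini--Study metric for which a projective line has area $1$. We write $dx$ for the $D$-dimensional volume on $\Fix_c(\pi)$. Components of smaller dimension have measure zero, and $dx$ is the counting measure if $D=0$.

\subsubsection{The main result}

Let $\varphi\in\Ind_{P(\A)}^{G(\A)}\pi$ be $K$-finite, and let $E(\varphi,\lambda)$ be the Eisenstein series induced from $\pi_\lambda=\boxtimes_i\,\pi_i|\cdot|^{\lambda_i}$. It vanishes at $\lambda=0$ as soon as two of the $\pi_i$ coincide, so we divide out the zeros:
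\[
\Delta_\pi(\lambda)=\prod_{i<j,\ \pi_i\simeq\pi_j}(\lambda_i-\lambda_j),\qquad E^\natural(\varphi,\lambda)=\Delta_\pi(\lambda)^{-1}E(\varphi,\lambda).
\]
The function $E^\natural$ is holomorphic at $\lambda=0$ by Lemma \ref{lem:zero}.

We approximate $E^\natural(\varphi,0)$ by wave packets. Let $\mu_t$ be the probability measure on $i\fa_P^*=(i\R)^k$ proportional to
\[
|\Delta_\pi(\lambda)|^2\exp\Big(-\frac t2\sum_in_i|\lambda_i|^2\Big)\,d\lambda .
\]
Consider the hyperplanes $\pi_i|\cdot|^{\lambda_i}\simeq\pi_j|\cdot|^{\lambda_j+\epsilon}$, for $i\ne j$ and $\epsilon\in\{0,1\}$. Fix a polynomial $\rho$ with $\rho(0)=1$ that vanishes on those which miss the origin. Put
\[
E_t(\varphi)=\int_{i\fa_P^*}\rho(\lambda)E^\natural(\varphi,\lambda)\,d\mu_t(\lambda).
\]
Then $E_t(\varphi)\to E^\natural(\varphi,0)$ as $t\to\infty$. If $\pi$ is cuspidal, $E_t(\varphi)$ is a Schwartz function, so its period is a convergent integral. For other $\pi$ its period is defined by continuity. This extension, and the period of an individual Eisenstein series, are explained in \S\ref{ssec:def}.

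\begin{theorem}\label{thm:main}
Let $\pi$ be any unitary discrete automorphic representation of $M_P$, and let $S$ be a sufficiently large finite set of places.
\begin{enumerate}
\item As $t\to\infty$,
\begin{equation}\label{eq:main}
t^{-D/2}\,\cP(E_t(\varphi))=\frac1{L^{S,*}(1,\fn)}\int_{\Fix_c(\pi)}L^{S,*}(1,\fp_x)\,Z_{x,S}(\varphi)\,dx+O(t^{-1/2}).
\end{equation}
Here $*$ denotes the leading Laurent coefficient at $s=1$, and $Z_{x,S}$ is a local zeta integral at $S$.
\item If $\Fix(\pi)$ is non-empty, the main term is non-zero for some $\varphi$ (and some $\Phi$, if $m=0$). If $\Fix(\pi)$ is empty, then $\cP(E_t(\varphi))=0$.
\item The function $\lambda\mapsto\cP(E^\natural(\varphi,\lambda))$ is holomorphic at $0$ for all $\varphi$ (and all $\Phi$) if and only if $\Fix(\pi)$ is finite. In that case
\begin{equation}\label{eq:finite}
\cP(E^\natural(\varphi,0))=\frac1{L^{S,*}(1,\fn)}\sum_{x\in\Fix(\pi)}L^S(1,\fp_x)\,Z_{x,S}(\varphi).
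\end{equation}
\end{enumerate}
\end{theorem}

\begin{remark}\leavevmode
\begin{itemize}
\item If the $\pi_i$ are cuspidal and distinct, \eqref{eq:finite} is the formula of \cite[\S1.2]{LX}, now without the condition on $\pi_0$. The Tamagawa constant is absorbed in our measure at $S$. If two $\pi_i$ coincide, the formula of \cite{LX} reads $0=0$, whereas \eqref{eq:finite} computes the period of the leading term.
\item Let $\pi$ be the trivial character of the diagonal torus. Then $\Fix(\pi)=\check X$, the period grows like $t^{n(n+m)}$, and the volume of the whole Grassmannian takes the place of the number of fixed points.
\end{itemize}
\end{remark}

\subsubsection{A more precise formulation}

Call $x\in\{\pm1\}^k$ a \emph{sign vector} for $\pi$ if
\[
\sum_{d_i\text{ odd}}x_ir_i=m.
\]
Let $X(\pi)$ be the set of sign vectors. By Appendix \ref{app}, it is a subset of $\Fix(\pi)$ which meets every component, and it equals $\Fix(\pi)$ when the latter is finite. Put
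\[
[z]_{ij}=L(z+\lambda_i-\lambda_j,\tau_i\times\tau_j^\vee).
\]
The $L$-functions attached to $\pi_\lambda$ are
\begin{equation}\label{eq:L}
L(s,\fn)=\prod_{i<j}\prod_l\Big[s-1+\tfrac{d_i+d_j}2-l\Big]_{ij},\qquad
L(s,\fp_x)=\prod_{i,j}\ \prod_{(-1)^{l+d_j}=x_ix_j}\Big[s-1+\tfrac{d_i+d_j}2-l\Big]_{ij},
\end{equation}
where $0\le l<\min(d_i,d_j)$ in both products. The local factor $Z_{x,S}(\varphi,\lambda)$ is defined in \eqref{eq:localZ}. It is an iterated Rankin--Selberg integral, and it is holomorphic along $i\fa_P^*$. In Theorem \ref{thm:main} these quantities are taken at $\lambda=0$. They then depend only on the component of $\Fix(\pi)$ containing $x$, and this defines the integrand in \eqref{eq:main}.

\subsection{Definition of the period}\label{ssec:def}

Call $\pi$ \emph{normalized} if it is trivial on $A_P^\infty$. Let $\chi$ be a cuspidal datum and let $f\in\cS_\chi([G])$ be $K$-finite. The spectral decomposition of Langlands reads
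\begin{equation}\label{eq:langlands}
f=\sum_{P,\pi,\varphi}\frac1{k!}\int_{i\fa_P^*}\langle f,E(\varphi,\lambda)\rangle\,E(\varphi,\lambda)\,d\lambda .
\end{equation}
Here $\pi$ runs over the normalized discrete representations with cuspidal support $\chi$, and $\varphi$ runs over an orthonormal basis adapted to the $K$-types. Only finitely many terms are non-zero. We abbreviate the sum and the integral to $\int^\chi$.

A \emph{density} is a measurable family of linear forms $\varphi\mapsto\cD(\varphi,\lambda)$ with two properties. It satisfies the functional equations $\cD(M(w,\lambda)\varphi,w\lambda)=\cD(\varphi,\lambda)$. And for each $\varphi$, the function $(1+\|\lambda\|)^{-A}\Delta_\pi(\lambda)\cD(\varphi,\lambda)$ is square integrable for some $A$.

\begin{theorem}\label{thm:spectral}
There is a density $\cP(E(\varphi,\lambda))$, unique up to null sets, such that
\begin{equation}\label{eq:spectral}
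\cP(f)=\int^\chi\langle f,E(\varphi,\lambda)\rangle\,\cP(E(\varphi,\lambda))
\end{equation}
for every $\chi$ and every $K$-finite $f\in\cS_\chi([G])$. It is the meromorphic function
\begin{equation}\label{eq:density}
\cP(E(\varphi,\lambda))=\sum_{x\in X(\pi)}\frac{L^S(1,\fp_x)}{L^S(1,\fn)}\,Z_{x,S}(\varphi,\lambda).
\end{equation}
The integrands in \eqref{eq:spectral} are Schwartz functions of $\lambda$.
\end{theorem}

Every Schwartz function is the sum in $\cS([G])$ of its $\chi$-components \cite[Theorem 2.9.4.1]{BPCZ}. Hence \eqref{eq:spectral} is a complete spectral expansion of $\cP$.

Theorem \ref{thm:spectral} defines the period of an Eisenstein series. For $\pi$ not normalized we translate $\lambda$, and we put $\cP(E^\natural)=\Delta_\pi^{-1}\cP(E)$. The theorem also shows that $\cP$ has a unique continuous extension to a space of wave packets containing $E_t(\varphi)$; see \S\ref{ssec:packets}.

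In \cite{LX} the period is defined instead by extending $\cP$ continuously to the space $\cT_\chi([G])$ of functions of uniform moderate growth. The following result shows that this definition cannot reach any further.

\begin{corollary}\label{cor:ext}
Let $\chi$ be represented by $(M_P,\pi_0)$. Then $\cP$ extends continuously from $\cS_\chi([G])$ to $\cT_\chi([G])$ (for all $\Phi$, if $m=0$) if and only if $\Fix(\pi_0)$ is finite. In that case the two definitions agree.
\end{corollary}

The ``if'' part is due to Lu and Xi.

\subsection{The strategy of the proof}

We begin with the unfolding of \cite{LX}. It has $n+1$ terms, and the hypothesis of \cite{LX} kills all but one. We keep them all, as Boisseau \cite{Boi} does for the Rankin--Selberg period. Each term is a Rankin--Selberg integral on two outer blocks, combined with a symplectic period on a middle block.

Symplectic periods were computed by Jacquet--Rallis \cite{JR}, Offen \cite{Off} and Yamana \cite{Yam}. We need them in a different form, and we derive it from our own expansion. Poisson summation in the case $m=0$ expresses the symplectic period through Rankin--Selberg integrals and a smaller symplectic period. By induction, every term becomes an iterated Rankin--Selberg integral, and there is one such integral for each sign vector.

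The poles of these integrals are cancelled in \eqref{eq:spectral} by zeros of Eisenstein series, as also happens in \cite{Cha,Boi}. Near a point where $\Fix(\pi)$ is infinite, the poles lead to a Gaussian integral of Mehta. That integral produces the volumes of the components of $\Fix_c(\pi)$. Finally, we prove non-vanishing by inverting the unfolding locally.

\subsection{The structure of this article}

Section \ref{sec:prelim} collects the facts we need about Eisenstein series and Rankin--Selberg integrals. Section \ref{sec:unfold} unfolds the period, and \S\ref{sec:zeta} studies the zeta integral of a sign vector. Theorem \ref{thm:spectral} is proved in \S\ref{sec:spectral}. Theorem \ref{thm:main} and Corollary \ref{cor:ext} are proved in \S\ref{sec:main}. The appendix describes the fixed locus.

\section{Preliminaries}\label{sec:prelim}

\subsection{General notations}\label{ssec:notation}

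\begin{itemize}
\item $K$ is the standard maximal compact subgroup of $G(\A)$. Sections $\varphi$ are always $K$-finite.
\item $N_k\subset G_k$ is the upper triangular unipotent group, with the standard character $\psi(\sum u_{i,i+1})$. We put $g^*=J\,{}^tg^{-1}J$ and $e_k=(0,\dots,0,1)\in F^k$.
\item For $q\le n$, we let $G_{2q}$ and $H_q=\Sp_{2q}$ act on the coordinates $n-q+1,\dots,n+q$. Thus $H=H_n$. The stabilizer of $e_{2q}$ in $H_q$ is denoted by $H_q'$.
\item The spaces $\cS$, $\cT=\bigcup_N\cT_N$ and the heights $\|\cdot\|$ are those of \cite[\S2]{BPCZ} and \cite[\S2]{LX}.
\item A \emph{general} point is one outside a countable union of proper analytic subsets.
\item Until the end of \S\ref{sec:spectral}, $\pi$ is normalized and $\Delta=\Delta_\pi$.
\end{itemize}

Let $\tau,\tau'$ be normalized cuspidal representations. The completed function $L(s,\tau\times\tau'^\vee)$ is entire, except for simple poles at $0$ and $1$ when $\tau\simeq\tau'$. For $\re s\ge1$ it has no zeros, and its local factors have no poles \cite{JS81,MW89,Sha}.

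\subsection{Constant terms}\label{ssec:boxes}

A \emph{box} is a pair $\alpha=(i,u)$ with $1\le u\le d_i$. It lies in \emph{row} $i$, has degree $r_i$ and has exponent $e_\alpha=u-\frac{d_i+1}2$. It carries the representation $\tau_\alpha=\tau_i|\cdot|^{\lambda_i+e_\alpha}$.

For an ordering $o$ of the boxes, let $I(o)$ be the representation induced from the $\tau_\alpha$ in that order. Let $o_0$ be the lexicographic ordering. By \cite{MW89}, the cuspidal constant term $\varphi\mapsto\varphi_0$ embeds $\Pi_\lambda=\Ind\pi_\lambda$ into $I(o_0)$.

Let $Q$ be a standard parabolic subgroup. A \emph{filling} of $Q$ assigns each box to a block of $Q$, weakly increasingly along each row, so that the degrees add up to the block sizes. The constant term formula (\cite[II.1.7]{MW95}, \cite[\S6]{BL}), combined with \cite{MW89}, gives
\begin{equation}\label{eq:constant}
E(\varphi,\lambda)_Q=\sum_yE_y(\varphi,\lambda),
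\end{equation}
where $y$ runs over the fillings. On each block, $E_y$ is an Eisenstein series induced from the twisted Speh representations formed by the pieces of rows in that block. The formula is transitive in $Q$.

If a block contains two boxes of the same row, the Whittaker coefficient of $E_y$ along that block vanishes. If no block does, then $E_y=E^Q(M(o_0,o)\varphi_0)$. Here $o$ is any ordering which lists the blocks one after another, and $M(o_0,o):I(o_0)\to I(o)$ is the intertwining operator.

Each $E_y$ transforms under $A_Q^\infty$ by an exponent that is a real affine function of $\lambda$. The linear part of this exponent determines $y$.

\subsection{Intertwining operators}

Put $L_{\alpha\beta}(s)=L(s,\tau_\alpha\times\tau_\beta^\vee)$. The normalized operators $\cN(o,o')=\otimes_v\cN_v(o,o')$ of \cite[\S I]{MW89} satisfy
\begin{equation}\label{eq:normalize}
M(o,o')=\cN(o,o')\prod\frac{L_{\beta\alpha}(1)}{L_{\alpha\beta}(1)}.
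\end{equation}
The product is over the pairs with $\alpha$ before $\beta$ in $o$ and $\beta$ before $\alpha$ in $o'$. We use the following local facts from \emph{loc.\ cit.}
\begin{itemize}
\item The normalized operators are transitive and compatible with induction in stages.
\item For unitary discrete series $\delta,\delta'$, the operator on $\delta|\cdot|^s\times\delta'$ is holomorphic for $\re s>-1$. It is therefore invertible for $|\re s|<1$.
\item $\Pi_{\lambda,v}$ is the image in $I_v(o_0)$ of the operator which reverses each row. It is irreducible for $\lambda\in i\fa_P^*$.
\end{itemize}
Each $\tau_{i,v}$ is unitary and generic, so it is induced from representations $\delta|\cdot|^\epsilon$ with $|\epsilon|<\frac12$. Let $o_+$ be an ordering in which the exponents $e_\alpha$ weakly decrease.

\begin{lemma}\label{lem:local}
Let $v$ be a place. The following hold at every $\lambda\in i\fa_P^*$.
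\begin{enumerate}
\item $I_v(o_+)$ is isomorphic to a standard module, and $\cN_v(o_+,o_0)$ maps it onto $\Pi_{\lambda,v}$.
\item Let $o$ be an ordering that is increasing along each row. Then the restriction of $\cN_v(o_0,o)$ to $\Pi_{\lambda,v}$ is holomorphic and injective.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $o_-$ be the reverse of $o_+$. Decompose the boxes into twisted discrete series. For any $o$, the operators $\cN_v(o_+,o)$ and $\cN_v(o,o_-)$ are products of rank one operators with $\re s>-1$. So they are holomorphic.

To pass from $o_+$ to the Langlands order, or from $o_-$ to its reverse, one only exchanges factors with $|\re s|<1$. Hence $I_v(o_+)$ is a standard module. Up to isomorphisms, $\cN_v(o_+,o_-)$ is the operator defining its Langlands quotient, so it is non-zero.

This operator factors through $\cN_v(o_+,o)$, which is therefore non-zero for every $o$. By transitivity, the image of $\cN_v(o_+,o_0)$ lies in $\Pi_{\lambda,v}$. Irreducibility gives (1).

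On each $K_v$-type, this surjection has a holomorphic section near $\lambda$. Composing the section with $\cN_v(o_+,o)$ gives the restriction of $\cN_v(o_0,o)$. This restriction is therefore holomorphic and non-zero, hence injective.
\end{proof}

The next lemma is due to Keys and Shahidi \cite[Proposition 6.3]{KS} in the cuspidal case. Zeros of Eisenstein series with discrete inducing data also appear in \cite{Boi,Heg}. We include the short reduction to the cuspidal case.

\begin{lemma}\label{lem:zero}
Suppose that $\pi_i\simeq\pi_j$ with $i\neq j$, and let $w$ exchange these two factors. Then $M(w,\lambda)=-1$ for all $\lambda\in i\fa_P^*$ with $\lambda_i=\lambda_j$. Consequently $E(\varphi,\lambda)/\Delta(\lambda)$ is holomorphic along $i\fa_P^*$.
\end{lemma}

\begin{proof}
Conjugating $w$ and inducing in stages, we may assume that there are two rows, both attached to $(\tau,d)$. Let a prime denote the exchange of the labels of the two rows. Then $M(w,\lambda)$ acts on $\varphi_0$ by $M(o_0,o_0')$.

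Put $z=\lambda_1-\lambda_2$. The scalar in \eqref{eq:normalize} is $g(-z)/g(z)$, where
\[
g(z)=\prod_{1\le u,u'\le d}L(1+z+u-u',\tau\times\tau^\vee).
\]
The function $g$ has a pole of odd order $2d-1$ at $0$. So the scalar is $-1$ there.

For $d=1$, the result of \cite{KS} now says that $\cN=1$ on $\tau\times\tau$. Hence, for any $d$, we have $\cN(o_+,o_+')=1$ at $z=0$. At this point
\[
\cN(o_0,o_0')\,\cN(o_+,o_0)=\cN(o_+',o_0')=\cN(o_+,o_0).
\]
By Lemma \ref{lem:local}, $\cN(o_0,o_0')$ is the identity on $\Pi_\lambda$. The last assertion follows from the functional equation of $E$.
\end{proof}

\subsection{Moderate families}\label{ssec:moderate}

Consider a function of $\lambda$ with values in $\C$ or in some $\cT_N$. We call it \emph{moderate} if it is holomorphic on a region
\[
\|\re\lambda\|<c(1+\|\lambda\|)^{-A}
\]
and each continuous seminorm of it is polynomially bounded there. A \emph{denominator} is a product of non-zero real affine forms in $\lambda$. By Cauchy's estimates, derivatives of moderate functions are moderate. So is the quotient of a moderate function by a denominator, provided the quotient is holomorphic along $i\fa_P^*$.

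The Eisenstein series $E(\varphi,\lambda)$ is moderate. Indeed, Chaudouard \cite[Theorem 3.9.2.1]{Cha} bounds $E(g,I(\lambda,\phi)\varphi,\lambda)$ on such a region by $\|g\|^N$ times a continuous seminorm of the test function $\phi\in\cS(G(\A))$. To remove $\phi$, write the Dirac distribution as $\phi_1*X+\phi_2$. Here $X$ lies in the enveloping algebra, and $\phi_1,\phi_2$ are compactly supported and sufficiently differentiable.

Three consequences will be used. First, $E/\Delta$ is moderate, by Lemma \ref{lem:zero}. Second, for $K$-finite $f\in\cS([G])$,
\begin{equation}\label{eq:gamma}
\gamma_\varphi(\lambda)=\Delta(\lambda)^{-1}\langle f,E(\varphi,\lambda)\rangle\quad\text{is a Schwartz function on }i\fa_P^*.
\end{equation}
The decay comes from applying powers of the Casimir operator to $f$. Third, the terms of \eqref{eq:constant} are separated by differential operators on $A_Q^\infty$ with coefficients polynomial in $\lambda$. Hence
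\begin{equation}\label{eq:Ey}
\eta(\lambda)E_y(\varphi,\lambda)\quad\text{is moderate for some denominator }\eta .
\end{equation}

\begin{lemma}\label{lem:unique}
Let $\cD$ be a density. Suppose that $\int^\chi\langle f,E(\varphi,\lambda)\rangle\cD(\varphi,\lambda)=0$ for all $K$-finite $f\in\cS_\chi([G])$. Then $\cD=0$ almost everywhere on the families with cuspidal support $\chi$.
\end{lemma}

\begin{proof}
Fix a finite set of $K$-types. Let $\chi$ be represented by $\sigma_1\boxtimes\dots\boxtimes\sigma_l$, with twisting parameters $z_1,\dots,z_l$. Choose a Paley--Wiener function $B_0\ne0$ on $\C$ and put
\[
B(z)=\prod_aB_0(z_a)\prod_{a\ne a',\ \sigma_a\simeq\sigma_{a'}}(z_a-z_{a'}).
\]
Let $B(\pi_\lambda)$ be the value of $B$ at the cuspidal support of $\pi_\lambda$. For each $\pi$, this is a non-zero entire function of $\lambda$. It is divisible by $\Delta$ and rapidly decreasing on $i\fa_P^*$. So $\overline{B\cD}$ is the family of spectral coefficients of an element $f_0\in L^2_\chi([G])$.

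Let $f$ be a pseudo-Eisenstein series. Multiplying its Paley--Wiener section by $B$ multiplies $\langle f,E(\varphi,\lambda)\rangle$ by $B(\pi_\lambda)$. This follows from \eqref{eq:constant} by adjunction. The hypothesis then shows that $f_0$ is orthogonal to all such $f$. They are dense, so $f_0=0$.
\end{proof}

\subsection{Rankin--Selberg integrals}\label{ssec:RS}

Let $f\in\cT([G_p\times G_{p+m}])$ have Whittaker coefficient $W_f$. Put
\[
Z^{\rm RS}(s,f)=\int_{N_p(\A)\backslash G_p(\A)}W_f(g^*,\diag(g,1_m))\,|\det g|^{s+1-m/2}\,dg.
\]
If $m=0$, we insert a Schwartz function of $e_pg$. Let $\widetilde Z^{\rm RS}(s,f)$ be the dual integral in the functional equation of \cite{JPSS}. For $p=0$ both equal $W_f(1)$. We recall three facts.

\begin{enumerate}
\item[(RS1)] For each $N$ there is $C$ with the following property. The integral $Z^{\rm RS}$ converges absolutely on $\cT_N$ for $\re s\ge C$, and $\widetilde Z^{\rm RS}$ does so for $\re s\le-C$. On each such vertical line they are bounded by a continuous seminorm. See \cite[\S\S3.1.3, 3.2.3, 4.1.3, 4.2.2]{LX}.
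\item[(RS2)] Let $f$ be a cuspidal Eisenstein series with general parameter, belonging to $\Sigma\boxtimes\Sigma'$. Then $Z^{\rm RS}(s,f)$ is $L^S(s+1,\Sigma^\vee\times\Sigma')$ times the local integral at $S$. It is an entire multiple of the completed $L$-function, it has finite order in vertical strips, and it equals $\widetilde Z^{\rm RS}(s,f)$. This is the local theory of \cite{JPSS,Jac}, combined with the global functional equation.
\item[(RS3)] Let $\Sigma_v$ and $\Sigma_v'$ be induced from unitary generic representations, twisted by exponents of real part $\le0$ and $\ge0$ respectively. Then the local integral converges absolutely for $\re s\ge0$ and is continuous in the vectors. The convergence is uniform in a neighbourhood of such parameters. This follows from the usual estimates for Whittaker functions \cite{JS81,JPSS,Jac} and the bound $|\epsilon|<\frac12$.
\end{enumerate}

\section{Unfolding}\label{sec:unfold}

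\subsection{Statement}

Let $0\le p\le n$ and $q=n-p$. Let $Q_p$ be the standard parabolic subgroup of type $(p,2q,p+m)$. Let $U_p$ be the unipotent radical of the standard parabolic subgroup with Levi factor $G_1^p\times G_{2q}\times G_1^{p+m}$, and put $U_p^H=U_p\cap H$.

Let $\psi_p$ be the character of $U_p$ which is trivial on the unipotent radical of $Q_p$ and standard on $N_p\times N_{p+m}$. It is trivial on $U_p^H$. Write $V_pf$ for the Fourier coefficient of $f$ along $(U_p,\psi_p)$.

On $(H_qU_p^H)(\A)\backslash H(\A)$ we use the Iwasawa coordinates
\begin{equation}\label{eq:iwasawa}
h=\diag(g^*,1_{2q},g)\,\kappa,\qquad dh=|\det g|^{2n+1-p}\,dg\,d\kappa,
\end{equation}
with $g\in N_p(\A)\backslash G_p(\A)$ and $\kappa\in K\cap H(\A)$. We fix Haar measures on all the groups $H_q(\A)$, and normalize $dg$ by \eqref{eq:iwasawa}.

Put $\phi=1$ if $m\ge1$. If $m=0$, put $\phi(h)=\Phi(e_{2n}h)$ for $p\ge1$, and $\phi=\Phi(0)$ for $p=0$. Define
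\[
\cR_p(s)f(h')=\int V_pf(h'h)\,\phi(h)\,|\det g|^s\,dh,\qquad h'\in G_{2q}(\A).
\]
This depends only on the constant term $f_{Q_p}$. The character $\delta_{Q_p}^{1/2}$ takes the value $|\det g|^{p-2n-m/2}$ on $\diag(g^*,1_{2q},g,1_m)$. So, in normalized induction, the integral over $g$ is $Z^{\rm RS}(s,\cdot)$ on the two outer blocks. By (RS1), $\cR_p(s)$ maps $\cT_N$ continuously to $\cT([G_{2q}])$ for $\re s$ large.

\begin{proposition}\label{prop:unfold}
Let $f\in\cS([G])$. For every $s$, the function $\cR_p(s)f$ and its derivatives decrease rapidly on $[G_{2q}]^1$. The function $Z_p(s,f)=\int_{[H_q]}\cR_p(s)f$ is entire, and
\[
\cP(f)=\sum_{p=0}^nZ_p(0,f).
\]
\end{proposition}

\subsection{Proof of Proposition \ref{prop:unfold}}

The argument is that of \cite[\S\S5.3, 6.2]{LX}. For $p<n$, let $V_p'f$ be the Fourier coefficient along $U_p$ for the character
\[
\psi_p(u)\,\psi(u_{p,p+1}+u_{2n-p,2n-p+1}).
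\]
Entries that do not exist are omitted. Put
\[
Y_p=\int_{H_q'(F)U_p^H(\A)\backslash H(\A)}V_p'f(h)\,dh,
\]
with the extra factor $\Phi(e_{2n}h)$ if $m=0$. Put $Y_n=0$.

\subsubsection{Convergence}

Write $h=\diag(t_1^{-1},\dots,t_p^{-1},h',t_p,\dots,t_1)\kappa$. We apply the estimate for Fourier coefficients in \cite[Lemma 2.6.1.1]{BPCZ}. It gives arbitrary polynomial decay in the heights of $t_1$, $t_{i+1}/t_i$ and $t_p^{-1}e_{2q}h'$. When $m=0$, the decay in the first of these variables comes from $\Phi$. So there are constants $c_i>0$ such that, for all $A$ and $B$, the integrand of $Y_p$ is
\[
\ll\|h'\|_{G_{2q}}^{-B}\,\|e_{2q}h'\|^{-A}\prod_i\|t_i\|^{-A}|t_i|^{c_iB}.
\]
The same bound without $\|e_{2q}h'\|^{-A}$ holds for $\phi\,V_pf$ and its derivatives, for $h'\in G_{2q}(\A)^1$.

For $A$ large, $\sum_{v\in F^{2q}}\|vh'\|^{-A}$ is bounded by a fixed power of $\|h'\|_{G_{2q}}$. Also, $\int_{\A^\times}\|t\|^{-A}|t|^a\,dt$ converges for $a>1$ and $A$ large. See \cite[Lemma 2.3.3 and Corollary 2.2.5]{LX}. Taking $A\gg B\gg1+|\re s|$ gives the absolute convergence of $Y_p$, and all the assertions about $\cR_p(s)f$ and $Z_p(s,f)$.

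\subsubsection{Fourier expansions}

If $m=0$, separate the term $v=0$ in the theta series. If $m\ge1$, expand the Fourier coefficient along the entries above the diagonal in column $2n+1$. The group $H(F)$ is transitive on non-zero vectors, so in both cases $\cP(f)=Z_0(0,f)+Y_0$.

Now let $p\ge1$. Let $V$ be the unipotent radical of the parabolic subgroup of type $(1,2q,1)$ in $G_{2q+2}$. Then $U_p=U_{p-1}V$ and $H_{q+1}'=H_q\ltimes(V\cap H)$. The group $V\cap H$ is normal in $V$, with quotient a vector group of dimension $2q$.

In $Y_{p-1}$, integrate first over $[V\cap H]$ and expand along this quotient. The trivial character gives $V_pf$. If $q\geq1$, the other characters form one orbit of $H_q(F)$, with stabilizer $H_q'(F)$, and they give the translates of $V_p'f$. Hence $Y_{p-1}=Z_p(0,f)+Y_p$. Summing over $p$ proves the proposition. \qed

\section{The zeta integral of a sign vector}\label{sec:zeta}

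\subsection{Layers}

Let $x\in X(\pi)$. Put $c_i=1$ if $x_i=1$, and $c_i=0$ otherwise. Define $a_i\in\{0,1\}$ and $b_i\ge0$ by
\[
d_i=a_i+2b_i+c_i.
\]
The condition on $x$ becomes $\sum c_ir_i=\sum a_ir_i+m$.

Let $b=\max b_i$. We divide the boxes into \emph{layers}. The outer layers are
\[
\sA_0=\{(i,1):a_i=1\},\qquad\sC_0=\{(i,d_i):c_i=1\}.
\]
For $1\le\nu\le b$, the inner layers are
\[
\sA_\nu=\{(i,a_i+\nu):\nu\le b_i\},\qquad\sC_\nu=\{(i,d_i+1-c_i-\nu):\nu\le b_i\}.
\]
Boxes in $\sA_\nu$ have exponent $\le0$, and boxes in $\sC_\nu$ have exponent $\ge0$.

Let $p_\nu$ be the total degree of $\sA_\nu$, and put $q_\nu=n-p_0-\dots-p_{\nu-1}$. Then $q_{b+1}=0$. The sequence $\sA_0,\dots,\sA_b,\sC_b,\dots,\sC_0$ is a filling of the parabolic subgroup $Q_x$ of type
\[
(p_0,\dots,p_b,p_b,\dots,p_1,p_0+m).
\]
Let $E_x$ be the corresponding term of \eqref{eq:constant}. Let $V_x$ be its Whittaker coefficient along all the blocks.

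\subsection{The zeta integral}

For each $q\geq1$, fix a factorizable $\Phi_q\in\cS(\A^{2q})$ with $\int\Phi_q=1$. For $\bs=(s_0,\dots,s_b)$ put
\begin{equation}\label{eq:zeta}
\cZ_x(\bs;\varphi,\lambda)=\int V_x(h_b\cdots h_0)\prod_{\nu=0}^b\phi_\nu(h_\nu)\,|\det g_\nu|^{s_\nu}\,dh_\nu .
\end{equation}
Here $h_\nu\in H_{q_\nu}(\A)$ is as in \eqref{eq:iwasawa}, with $(n,p)$ replaced by $(q_\nu,p_\nu)$. We take $\phi_0=\phi$, and $\phi_\nu(h)=\Phi_{q_\nu}(e_{2q_\nu}h)$ for $\nu\ge1$. In other words,
\[
\cZ_x(\bs)=\cR_{p_b}(s_b)\cdots\cR_{p_0}(s_0)E_x,
\]
where the operators with $\nu\geq1$ are those for $(n,m,\Phi)=(q_\nu,0,\Phi_{q_\nu})$.

Since $\varphi$ is $K$-finite, \eqref{eq:zeta} is a finite sum of products of Rankin--Selberg integrals. There is one factor for each pair $(\sA_\nu,\sC_\nu)$. So \eqref{eq:zeta} converges for $\re s_\nu\gg0$ and continues meromorphically. We write $\cZ_x(\varphi,\lambda)$ for its value at $\bs=0$, which is defined for general $\lambda$ by \eqref{eq:euler} and Lemma \ref{lem:comb} below.

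For general $\lambda$, the term $E_x$ is determined by the function $E(\varphi,\lambda)$ and by its exponent. Therefore
\begin{equation}\label{eq:FE}
\cZ_{wx}(M(w,\lambda)\varphi,w\lambda)=\cZ_x(\varphi,\lambda).
\end{equation}

\subsection{Euler decomposition}

Let $S$ contain the Archimedean places and all places where some datum is ramified. We use the standard measures outside $S$ and absorb the constants into the measures at $S$. Let $W_{\varphi,S}$ be the restriction to $G(F_S)$ of the Whittaker coefficient of $\varphi_0$.

Let $o_x$ list the layers in order, with weakly decreasing exponents inside each layer. Let $\Omega_S$ be the Jacquet integral along the blocks of $Q_x$, and put
\[
V_{x,S}=\Omega_S\,\cN_S(o_0,o_x)\,W_{\varphi,S}.
\]
By Lemma \ref{lem:local}, $V_{x,S}$ is holomorphic along $i\fa_P^*$. As in the proof of that lemma, each layer induces a standard module. The Jacquet integral is injective on standard modules (\cite{JS83}, \cite[\S2]{Jac}). Hence
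\begin{equation}\label{eq:Vnonzero}
V_{x,S}\ne0\qquad\text{for }\varphi\ne0\text{ and }\lambda\in i\fa_P^*.
\end{equation}

Let $\zeta_S(\bs,V_{x,S})$ be the analogue of \eqref{eq:zeta} over $F_S$. By (RS3), it converges absolutely and is holomorphic near the set where $\re s_\nu\ge0$ and $\lambda\in i\fa_P^*$.

Write $\alpha\prec\beta$ if $\alpha$ lies in an earlier layer than $\beta$. Define
\[
\cL_x(\bs)=\prod_\nu\prod_{\alpha\in\sA_\nu,\,\beta\in\sC_\nu}L_{\beta\alpha}(1+s_\nu),\qquad
\mathcal K_x=\frac{\prod_{\alpha\prec\beta}L_{\alpha\beta}(1)}{\prod_{\alpha\text{ before }\beta\text{ in }o_0}L_{\alpha\beta}(1)}.
\]
In $\mathcal K_x$, only pairs of boxes in different rows are taken. Let $\cL_x'$ be the product of the $L_{\alpha\beta}(1)$ over pairs in a common layer, with $\alpha$ before $\beta$ in $o_x$. Combining \eqref{eq:normalize}, Shahidi's formula for Whittaker coefficients \cite[\S4]{Sha} and (RS2), we get
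\begin{equation}\label{eq:euler}
\cZ_x(\bs;\varphi,\lambda)=\mathcal K_x\,\cL_x^S(\bs)\,\cL'_{x,S}\,\zeta_S(\bs,V_{x,S}).
\end{equation}

\begin{lemma}\label{lem:comb}
The factors of $\cL_x(0)$ form a subset of the factors of $L(1,\fp_x)$. Moreover,
\[
\mathcal K_x\,\cL_x(0)=\epsilon_x\,\frac{L(1,\fp_x)}{L(1,\fn)},
\]
where $\epsilon_x$ is a product of $\epsilon$-factors and their inverses.
\end{lemma}

\begin{proof}
We work modulo $\epsilon$-factors, so that $[z]_{ij}=[1-z]_{ji}$. Call $l$ \emph{admissible} for $(i,j)$ if
\[
0\le l<\min(d_i,d_j)\quad\text{and}\quad l\equiv c_i+a_j\pmod2.
\]
By \eqref{eq:L}, the admissible $l$ index the factors $[\frac{d_i+d_j}2-l]_{ij}$ of $L(1,\fp_x)$.

A box of row $i$ in $\sC_\nu$ and a box of row $j$ in $\sA_\nu$ contribute to $\cL_x(0)$ the factor with $l=2\nu-2+c_i+a_j$. Here $\nu$ runs from $\max(1-c_i,1-a_j)$ to $\min(b_i,b_j)$. So $\cL_x(0)$ supplies exactly the admissible $l$ with
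\[
l\le2\min(b_i,b_j)-2+c_i+a_j.
\]
For $i=j$ these are all the admissible $l$. It remains to show that, for each pair of rows $i<j$, the missing factors are the contribution of that pair to $\mathcal K_xL(1,\fn)$.

By the Clebsch--Gordan rule, the product of the $L_{\alpha\beta}(1)$ over $\alpha$ in row $i$ and $\beta$ in row $j$ is a product of strings
\[
[2-z]_{ij}\,[3-z]_{ij}\cdots[z]_{ij}.
\]
There is one string for each factor $[z]_{ij}$ of $L(1,\fn)$. Without its last factor, such a string is unchanged when $i$ and $j$ are exchanged. Hence the contribution in question does not depend on the order of the two rows. We may assume that $\delta=(d_j-d_i)/2\ge0$.

Let $\alpha=(i,u)$, and let $v$ be the number of boxes of row $j$ in earlier layers. Call $\alpha$ \emph{alone} if row $j$ misses its layer. The contribution of $\alpha$ and row $j$ to $\mathcal K_x$ telescopes to
\[
\frac{[u-v+\delta]_{ij}}{[u+\delta]_{ij}}\quad\text{if $\alpha$ is alone},\qquad\frac1{[u+\delta]_{ij}}\quad\text{otherwise}.
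\]
As $u$ runs from $1$ to $d_i$, the denominators cancel the factors of $L(1,\fn)$. We check the numerators in two cases.

Suppose that $b_i\le b_j$. Only $l=d_i-1$ can be missing, and only a box in an outer layer can be alone. For $(i,j)$, this $l$ is missing exactly when $(a_i,a_j)=(1,0)$. Then the box $u=1$ is alone, with $v=0$, and it supplies $[1+\delta]_{ij}$. For $(j,i)$, it is missing exactly when $(c_i,c_j)=(1,0)$. Then the box $u=d_i$ is alone, with $v=d_j$, and it supplies $[-\delta]_{ij}=[1+\delta]_{ji}$.

Suppose that $b_i>b_j$. Then $d_i=d_j$, $a_i=c_i=0$ and $a_j=c_j=1$. The index $l=d_i-1$ is missing for both $(i,j)$ and $(j,i)$. The boxes that are alone are $u=b_i$ and $u=b_i+1$, both with $v=b_i$. They supply $[0]_{ij}[1]_{ij}=[1]_{ji}[1]_{ij}$.
\end{proof}

We define the local factor by
\begin{equation}\label{eq:localZ}
Z_{x,S}(\varphi,\lambda)=\epsilon_x\,\frac{L_S(1,\fp_x)\,\cL'_{x,S}}{L_S(1,\fn)\,\cL_{x,S}(0)}\;\zeta_S(0,V_{x,S}).
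\end{equation}
On $i\fa_P^*$, all the local $L$-factors here have arguments of real part $\ge1$. So the scalar in front of $\zeta_S$ is holomorphic and non-zero there. By \eqref{eq:euler} and Lemma \ref{lem:comb},
\begin{equation}\label{eq:Zx}
\cZ_x(\varphi,\lambda)=\frac{L^S(1,\fp_x)}{L^S(1,\fn)}\,Z_{x,S}(\varphi,\lambda).
\end{equation}

\subsection{Poles and growth}\label{ssec:poles}

In \eqref{eq:L} at $s=1$, a factor $[1]_{ij}$ can occur only when $d_i=d_j$ and $l=d_i-1$. It occurs in $L(1,\fp_x)$ exactly when, in addition, $x_i\ne x_j$. All other factors are $[z]_{ij}$ with $z\ge\frac32$. Put
\[
\Delta_x(\lambda)=\prod_{\pi_i\simeq\pi_j,\ x_i=1,\ x_j=-1}(\lambda_i-\lambda_j).
\]
Then $\Delta\,L(1,\fn)$ and $\Delta_x^2\,L(1,\fp_x)$ are holomorphic and non-zero along $i\fa_P^*$.

Let $\mathcal J$ be the set of pairs $(i,j)$ occurring in $\Delta_x$ for which $d_i=1$. Write $\cZ_x(s;\varphi,\lambda)$ for the value of \eqref{eq:zeta} at $\bs=(s,0,\dots,0)$.

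\begin{proposition}\label{prop:bound}
For $\re s\ge0$, the function
\[
\Delta(\lambda)\,\cZ_x(s;\varphi,\lambda)\prod_{(i,j)\in\mathcal J}\frac{s+\lambda_i-\lambda_j}{\lambda_i-\lambda_j}
\]
is holomorphic in $s$ and moderate in $\lambda$, locally uniformly in $s$.
\end{proposition}

\begin{proof}
The only factors of $\cL_x(0)$ with $\nu=0$ that have a pole on $i\fa_P^*$ are the $[1]_{ij}$ with $(i,j)\in\mathcal J$. So \eqref{eq:euler} and Lemma \ref{lem:comb} show that the function is holomorphic along $i\fa_P^*$. We must bound it.

For each factor $L(z,\tau_i\times\tau_j^\vee)$ of $\cL_x(\bs)$ with $\tau_i\simeq\tau_j$, form $z(z-1)$, where $z$ is the full argument. Let $\eta_1(\bs,\lambda)$ be the product of these polynomials. With $\eta$ as in \eqref{eq:Ey}, put $g(\bs)=\eta\,\eta_1\,\cZ_x(\bs;\varphi,\lambda)$.

Let $\lambda$ be general. By (RS1) and (RS2), $g$ is a finite sum of products of entire functions of one variable. These have finite order in vertical strips, and polynomial growth on the lines $\re s=\pm C$ for $C$ large. The Phragm\'en--Lindel\"of principle and Cauchy's formula give
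\[
g(\bs)=\int g(\mathbf z)\prod_{\nu=0}^b\frac{e^{(z_\nu-s_\nu)^2}\,dz_\nu}{2\pi i\,(z_\nu-s_\nu)},
\]
where each $z_\nu$ runs over the boundary of the strip $|\re z|<C$.

On this contour, $g$ is $\eta_1$ times a convergent integral of $\eta E_x$. For each $\nu$ we use the direct or the dual Rankin--Selberg integral, according to the sign of $\re z_\nu$. By (RS1) and \eqref{eq:Ey}, $g$ is therefore moderate in $\lambda$, locally uniformly in $\bs$.

Now take $\bs=(s,0,\dots,0)$. The factors of $\eta_1$ that involve $s$ are of two kinds. There are the forms $s+\lambda_i-\lambda_j$ with $(i,j)\in\mathcal J$. All the others have constant term $\ge\frac12$, so they are bounded below in the region considered. The factors not involving $s$ form a denominator, and we remove it as in \S\ref{ssec:moderate}.
\end{proof}

\section{The spectral expansion}\label{sec:spectral}

\subsection{Separation of the terms}

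Fix $p$, put $q=n-p$, and take $\re s$ large. By \S\ref{ssec:boxes},
\[
\cR_p(s)E(\varphi,\lambda)=\sum_y\cR_p(s)E_y(\varphi,\lambda).
\]
The sum is over the fillings $y=(a,c)$ of $Q_p$ which put $a_i\in\{0,1\}$ boxes of row $i$ in the first block and $c_i\in\{0,1\}$ boxes in the last. The remaining boxes form the \emph{truncated rows}. The term $\cR_p(s)E_y$ is an Eisenstein series on $G_{2q}$ induced from the truncated rows, up to a power of $|\det|$.

Call $y$ \emph{even} if all the truncated rows have even length. The even fillings correspond bijectively to the sign vectors with $p_0=p$.

\begin{lemma}\label{lem:separate}
The family $\Psi_y(\lambda)=\Delta(\lambda)\,\cR_p(s)E_y(\varphi,\lambda)$ is moderate.
\end{lemma}

\begin{proof}
By \eqref{eq:Ey}, it is enough to prove holomorphy at a general unitary point $\lambda^0$ of a real hyperplane through $0$.

Consider another filling $y'=(a',c')$ in the sum. On the first block, $E_{y'}$ is an eigenfunction of the spherical Hecke algebra outside $S$. By strong multiplicity one \cite{JS81}, its eigenvalue determines the multiset
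\[
\{\tau_i|\cdot|^{\lambda_i-(d_i-1)/2}:a_i'=1\}.
\]
At $\lambda^0$, this multiset agrees with that of $a$ in only two cases. Either $a'=a$, or the hyperplane is $\lambda_i=\lambda_j$ with $\pi_i\simeq\pi_j$ and $a'=(i\,j)a$. The same holds for $c'$ on the last block.

If the eigenvalues of $y'$ and $y$ differ at $\lambda^0$, choose a Hecke operator that separates them, and subtract its eigenvalue on $E_{y'}$. The resulting operator kills $E_{y'}$ and multiplies $E_y$ by a unit near $\lambda^0$. If the hyperplane is not a factor of $\Delta$, this removes every $y'\ne y$ and we are done.

Otherwise, one first-order operator on the centre of the first block kills the remaining terms with $a'\ne a$. One such operator on the last block kills those with $c'\ne c$. Each multiplies $E_y$ by a non-zero multiple of $\lambda_i-\lambda_j$.

Apply all these operators, followed by $\cR_p(s)$, to the holomorphic family $E_{Q_p}/\Delta$. We find that $(\lambda_i-\lambda_j)^2\Delta^{-1}\cR_p(s)E_y$ is holomorphic at $\lambda^0$. Hence so is $\Psi_y$.
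\end{proof}

\subsection{Truncation and the symplectic period}

The symplectic period of $\Psi_y(\lambda)$ need not converge for unitary $\lambda$. We therefore use mixed truncation \cite{JLR,Off,Zyd}.

Let $q\geq1$. A standard parabolic subgroup $Q'$ of $H_q$ is the intersection with $H_q$ of a standard parabolic subgroup $Q$ of $G_{2q}$ with symmetric block sizes. Fix a sufficiently positive truncation parameter $T$. The function $\Lambda^{T,Q'}f$ depends only on $f_Q$, and $\Lambda^{T,Q'}$ commutes with left translation by $A_{Q'}^\infty$. It maps functions of uniform moderate growth continuously to functions that decrease rapidly modulo $A_{Q'}^\infty$ \cite[Theorem 3.9]{Zyd}. One has the inversion formula
\[
f(h)=\sum_{Q'}\sum_{\gamma\in Q'(F)\backslash H_q(F)}\tau_{Q'}(H_{Q'}(\gamma h)-T)\,\Lambda^{T,Q'}f(\gamma h),
\]
where $\tau_{Q'}$ is the characteristic function of the positive chamber.

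This chamber consists of the elements $X=\sum X_j\varpi_j$ with $X_j>0$. Here $\varpi_j=(1^j,0^{2q-2j},(-1)^j)$, and $j$ runs over a subset of $\{1,\dots,q\}$ determined by $Q'$. Integrate the inversion formula over $[H_q]$ and insert an exponential factor. This defines
\[
\ell_u(f)=\sum_{Q'}\int_{X_j>0}\theta_{Q'}(f,X)\,e^{-u\sum X_j}\,dX,
\]
where $\theta_{Q'}(f,X)$ is a fixed continuous linear form applied to $\delta_{Q'}(e^X)^{-1}f_Q(e^X\,\cdot)$.

For $\re u$ large, $\ell_u$ is continuous on $\cT_N$. If $f$ and its derivatives decrease rapidly on $[G_{2q}]^1$, then $\ell_u(f)$ is entire and $\ell_0(f)=\int_{[H_q]}f$. For $q=0$ we let $\ell_u$ be the identity.

\begin{lemma}\label{lem:symplectic}
The function $\ell_u(\Psi_y(\lambda))$ continues meromorphically in $(u,\lambda)$, and it can be restricted to $u=0$.
\begin{enumerate}
\item On a non-empty open set of $\lambda$, the value $\ell_0(\Psi_y(\lambda))$ is the absolutely convergent integral over $[H_q]$. It vanishes identically if $y$ is not even.
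\item Let $\gamma$ be a Schwartz function on $i\fa_P^*$. Then $\int\gamma\,\ell_u(\Psi_y)\,d\lambda$ is holomorphic for $\re u>0$. If $\ell_0(\Psi_y)$ is moderate, this integral tends to $\int\gamma\,\ell_0(\Psi_y)\,d\lambda$ as $u\to0^+$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\langle\rho_{G_{2q}}-2\rho_{H_q},\varpi_j\rangle=-j$. So by \eqref{eq:constant}, the function $\theta_{Q'}(\Psi_y(\lambda),X)$ is killed by a product of operators $\partial/\partial X_j-\xi(\lambda)$, where
\[
\xi(\lambda)=-j+\sum_{\alpha=(i,\cdot)\in B}r_i(\lambda_i+e_\alpha)-\sum_{\alpha=(i,\cdot)\in B'}r_i(\lambda_i+e_\alpha).
\]
Here $B$ is a union of initial pieces of the truncated rows, and $B'$ is a union of final pieces. Both have total degree $j$. Integration by parts gives
\begin{equation}\label{eq:rational}
\ell_u(\Psi_y(\lambda))=\frac{A(u,\lambda)}{\prod_\xi(u-\xi(\lambda))}.
\end{equation}
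The product is over a finite list of such forms, possibly with repetitions. The numerator $A$ is a polynomial in $u$. Its coefficients are built from derivatives of $\theta_{Q'}$ at $X=0$, so they are moderate.

The mean exponent of the $i$-th truncated row is $(a_i-c_i)/2$. An initial piece has mean at most this, and a final piece has mean at least this. Put $\lambda^1=(c_i-a_i)_i$. Then
\begin{equation}\label{eq:negative}
\xi(\epsilon\lambda^1)\le-j+2j\big(\tfrac12-\epsilon\big)=-2\epsilon j\qquad\text{for }0\le\epsilon\le\tfrac12 .
\end{equation}
In particular, no $\xi$ vanishes identically.

(1) Take $\lambda$ near $\epsilon\lambda^1$, with $\epsilon>0$ small. Then every $\re\xi(\lambda)$ is negative. So each term of the inversion formula is integrable, and $\ell_0$ is the convergent period.

Suppose that this period is non-zero at a general $\lambda$, and let $v\notin S$. We obtain a non-zero spherical Hecke eigenfunction on $\Sp_{2q}(F_v)\backslash\GL_{2q}(F_v)$. By \cite{HS}, its Satake parameter is a union of pairs $\{z,q_vz\}$, where $q_v$ is the cardinality of the residue field.

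For general $\lambda$, no such pair joins two rows. Two Satake parameters of $\tau_{i,v}$ that are congruent modulo $q_v^{\mathbb Z}$ are equal, because of the bound $|\epsilon|<\frac12$ on exponents. So each class modulo $q_v^{\mathbb Z}$ is a multiple of a single string, whose length is that of a truncated row. A multiple of a string of odd length cannot be divided into adjacent pairs. Hence $y$ is even.

(2) For unitary $\lambda$, \eqref{eq:negative} gives $|u-\xi(\lambda)|\ge\re u$. This proves the holomorphy. Now write
\[
\prod_\xi(u-\xi(\lambda))^{-1}=\int_{t_\xi>0}\exp\Big(\sum_\xi t_\xi(\xi(\lambda)-u)\Big)\,dt .
\]
Pair this with a Schwartz function of $\lambda$. The resulting integrand is
\[
\exp\Big(\sum_\xi t_\xi(\xi(0)-u)\Big)
\]
times a Schwartz function of the linear part of $\sum t_\xi\xi$.

By \eqref{eq:negative}, we have $\xi(0)\le0$ and $\sum t_\xi\,\xi(\lambda^1/2)\le-\sum t_\xi$. So either the constant part or the linear part of $\sum t_\xi\xi$ has size $\gg\sum t_\xi$. Hence the integrand decreases rapidly in $t$, uniformly for $u\ge0$.

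It follows that $\prod(u-\xi)^{-1}$ tends to a tempered distribution $\mathcal E$ as $u\to0^+$, and $\mathcal E\prod(-\xi)=1$. The limit in (2) is $\langle\mathcal E,\gamma A(0,\cdot)\rangle$. Finally, $\gamma A(0,\cdot)$ is $\prod(-\xi)$ times the Schwartz function $\gamma\,\ell_0(\Psi_y)$. This gives the stated value.
\end{proof}

The argument for \eqref{eq:rational} also applies to an Eisenstein series on $G_{2q}$ itself. It shows that $\ell_0(E(\varphi,\lambda))$ is meromorphic on all of $\fa_{P,\C}^*$. In this case $\xi(0)\le-j$. So $\ell_0(E(\varphi,\lambda))$ is moderate, and on $i\fa_P^*$ it is the convergent period.

\subsection{Proof of Theorem \ref{thm:spectral}}

We prove the theorem together with the following formula for the symplectic period.

\begin{proposition}\label{prop:recursion}
Let $m=0$, and suppose that all the $d_i$ are even. Let $+$ denote the sign vector $(1,\dots,1)$. Then, as meromorphic functions of $\lambda$,
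\[
\cZ_+(\varphi,\lambda)=\ell_0(E(\varphi,\lambda))\int_{\A^{2n}}\Phi .
\]
\end{proposition}

\subsubsection{The expansion of one term}\label{sssec:oneterm}

Fix $n,m,p$. If $q=n-p\ge1$, assume Proposition \ref{prop:recursion} for the group $G_{2q}$. We claim that
\begin{equation}\label{eq:oneterm}
Z_p(0,f)=\int^\chi\langle f,E(\varphi,\lambda)\rangle\sum_{x:\,p_0=p}\cZ_x(\varphi,\lambda).
\end{equation}

Take $\re s$ large. By \eqref{eq:langlands}, \eqref{eq:gamma} and Lemma \ref{lem:separate},
\[
\cR_p(s)f=\int^\chi\gamma_\varphi(\lambda)\sum_y\Psi_y(\lambda)
\]
in $\cT([G_{2q}])$. Apply $\ell_u$ with $\re u$ large. By Lemma \ref{lem:symplectic}, the resulting identity persists for $\re u>0$.

If $y$ is not even, then $\ell_0(\Psi_y)=0$. If $y$ is even, let $x$ be the corresponding sign vector. Apply Proposition \ref{prop:recursion}, with $\Phi=\Phi_q$, to the Eisenstein series $\cR_p(s)E_y$. The layers of the sign vector $+$ for the truncated rows are the inner layers of $x$. So the transitivity of \eqref{eq:constant} gives
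\[
\ell_0(\Psi_y(\lambda))=\Delta(\lambda)\,\cZ_x(s;\varphi,\lambda).
\]
This is moderate by Proposition \ref{prop:bound}. Letting $u\to0^+$, we obtain
\[
Z_p(s,f)=\int^\chi\gamma_\varphi(\lambda)\sum_{x:\,p_0=p}\Delta(\lambda)\,\cZ_x(s;\varphi,\lambda).
\]
By Propositions \ref{prop:unfold} and \ref{prop:bound}, both sides are holomorphic for $\re s>0$. For real $s>0$ and unitary $\lambda$ we have $|\lambda_i-\lambda_j|\le|s+\lambda_i-\lambda_j|$. So we may let $s\to0^+$ by dominated convergence, and \eqref{eq:oneterm} follows.

\subsubsection{Proof of Proposition \ref{prop:recursion}}

We argue by induction on $n$. Let $m=0$. By the induction hypothesis, \eqref{eq:oneterm} holds for all $p\ge1$. For $p=0$ we have $Z_0(0,f)=\Phi(0)\ell_0(f)$, and Lemma \ref{lem:symplectic} gives its expansion directly. Hence $\cP$ has the density
\[
\cD_\Phi(\varphi,\lambda)=\Phi(0)\,\ell_0(E(\varphi,\lambda))+\sum_{x:\,p_0\ge1}\cZ_x(\varphi,\lambda).
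\]
It is a density by \eqref{eq:FE} and Proposition \ref{prop:bound}.

Let $\widehat\Phi$ be the symplectic Fourier transform of $\Phi$. By Poisson summation, $\Phi$ and $\widehat\Phi$ define the same period. So $\cD_\Phi=\cD_{\widehat\Phi}$ by Lemma \ref{lem:unique}.

Now suppose that all the $d_i$ are even, so that $a_i=c_i$. Replace $\Phi$ by $\Phi(z\,\cdot)$ with $z\in\R_{>0}$, keeping the auxiliary functions $\Phi_q$ fixed. Substitute $g_0\mapsto z^{-1}g_0$ in \eqref{eq:zeta}. Each row with $x_i=1$ contributes $|z|^{-r_i(d_i-1)}$ through the central characters, and $|z|^{-r_i}$ through $|\det g_0|$. So $\cZ_x$ is multiplied by
\[
|z|^{-\sum_{x_i=1}n_i},
\]
while the first term of $\cD_\Phi$ is unchanged.

The Fourier transform of $\Phi(z\,\cdot)$ is $|z|^{-2n}\widehat\Phi(z^{-1}\cdot)$. Compare the coefficients of $|z|^{-2n}$ in $\cD_\Phi=\cD_{\widehat\Phi}$. On the left we get $\cZ_+$, and on the right we get $\widehat\Phi(0)\,\ell_0(E)$. This proves the identity on $i\fa_P^*$, and hence everywhere. \qed

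\subsubsection{End of the proof}

Now \eqref{eq:oneterm} holds for all $n,m,p$. Sum over $p$, and use Proposition \ref{prop:unfold} and \eqref{eq:Zx}. This gives \eqref{eq:spectral} with the function \eqref{eq:density}.

By \eqref{eq:FE} and Proposition \ref{prop:bound}, this function is a density, and its product with $\Delta$ is moderate. By \eqref{eq:gamma}, the integrands are Schwartz functions. Uniqueness is Lemma \ref{lem:unique}. \qed

\subsection{Extension to wave packets}\label{ssec:packets}

Fix $\chi$ and a finite set of $K$-types. Let $\cW$ be the Fr\'echet space of functions $f\in L^2_\chi([G])$ of these types whose spectral coefficients satisfy
\[
(1+\|\lambda\|)^A\,\Delta(\lambda)^{-1}\langle f,E(\varphi,\lambda)\rangle\in L^2(i\fa_P^*)\qquad\text{for all }A.
\]
The continuous linear forms on $\cW$ are given by densities. By Lemma \ref{lem:unique} and the Hahn--Banach theorem, the Schwartz functions are dense in $\cW$. Hence the right side of \eqref{eq:spectral} is the unique continuous extension of $\cP$ to $\cW$.

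Let $\beta$ be $\Delta$ times a Schwartz function, and let $f=\int\beta(\lambda)E(\varphi,\lambda)\,d\lambda$. The spectral coefficients of $f$ are obtained by symmetrizing $\beta\varphi$ under the $k!$ intertwining operators. So $f\in\cW$, and \eqref{eq:FE} gives
\begin{equation}\label{eq:packet}
\cP(f)=\int_{i\fa_P^*}\beta(\lambda)\,\cP(E(\varphi,\lambda))\,d\lambda .
\end{equation}

\section{Periods of Eisenstein series}\label{sec:main}

From now on, $\pi$ is any unitary discrete representation. We apply the previous sections to its normalized twist and translate $\lambda$. The products $\Delta_\pi$ and $\Delta_x$ now refer to isomorphisms between the factors of $\pi$ itself.

\subsection{The asymptotic formula}

\subsubsection{The wave packets}

Write $E_t(\varphi)=\int\beta_t(\lambda)E(\varphi,\lambda)\,d\lambda$. The function $\beta_t$ is a Gaussian times $\rho(\lambda)\Delta_\pi(-\lambda)$. It vanishes on every hyperplane where two factors of $\pi_\lambda$ coincide. So \eqref{eq:packet} applies, and
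\begin{equation}\label{eq:Et}
\cP(E_t(\varphi))=\sum_{x\in X(\pi)}\int\rho(\lambda)\,\Delta_\pi(\lambda)^{-1}\cZ_x(\varphi,\lambda)\,d\mu_t(\lambda).
\end{equation}

Suppose that $\pi$ is cuspidal. Then $\int\beta_t(\lambda)\varphi_\lambda\,d\lambda$ lies in $\cS([G]_P)$, so its pseudo-Eisenstein series $f$ lies in $\cS([G])$. By \eqref{eq:constant}, $f$ and $E_t(\varphi)$ have the same coefficients on the families induced from cuspidal representations.

On any other family, the coefficient of $f$ involves only values of $\beta_t$ at points where $\pi_i|\cdot|^{\lambda_i}\simeq\pi_j|\cdot|^{\lambda_j+1}$ for some $i\ne j$. The polynomial $\rho$ vanishes at these points. Hence $E_t(\varphi)=f$ is a Schwartz function, as claimed in the introduction.

\subsubsection{Proof of Theorem \ref{thm:main}(1)}

On $i\fa_P^*$ we have $(\lambda_i-\lambda_j)(\lambda_j-\lambda_i)=|\lambda_i-\lambda_j|^2$. So \eqref{eq:Zx} and \S\ref{ssec:poles} give, near $0$,
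\begin{equation}\label{eq:near0}
\frac{\cZ_x(\varphi,\lambda)}{\Delta_\pi(\lambda)}=\frac{C_x(\varphi)+O(\|\lambda\|)}{|\Delta_x(\lambda)|^2},\qquad
C_x(\varphi)=\frac{L^{S,*}(1,\fp_x)}{L^{S,*}(1,\fn)}\,Z_{x,S}(\varphi,0).
\end{equation}

Let $w$ exchange two isomorphic factors of $\pi$. Then $\Delta_\pi(w\lambda)=-\Delta_\pi(\lambda)$, and $M(w,0)=-1$ by Lemma \ref{lem:zero}. So \eqref{eq:FE} gives $C_{wx}=C_x$. By Lemma \ref{lem:fix}, $C_x$ depends only on the component of $x$ in $\Fix(\pi)$. The same is clear for $L(s,\fp_x)$, and it follows for $Z_{x,S}$.

Outside a neighbourhood of $0$, the integrals in \eqref{eq:Et} are exponentially small in $t$, by Proposition \ref{prop:bound}. Near $0$ we use Mehta's integral \cite[Chapter 17]{Meh}:
\[
\int_{\R^k}e^{-a\sum y_i^2/2}\prod_{i<j}(y_i-y_j)^2\,dy=c^k\,a^{-k^2/2}\prod_{j=1}^kj!,\qquad c=\int_\R e^{-y^2/2}\,dy .
\]
Let $\sigma$ run over the distinct representations among the $\pi_i$. Let $n_\sigma$ be the degree of $\sigma$ and $k_\sigma$ its multiplicity. Let $k_\sigma^\pm$ be the number of its occurrences with $x_i=\pm1$.

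The quotient $|\Delta_\pi/\Delta_x|^2$ is the product of the squared Vandermonde determinants of sizes $k_\sigma^+$ and $k_\sigma^-$. Therefore
\begin{equation}\label{eq:mehta}
\int\frac{d\mu_t}{|\Delta_x|^2}=\prod_\sigma(tn_\sigma)^{k_\sigma^+k_\sigma^-}\,\frac{\prod_{j=1}^{k_\sigma^+}j!\,\prod_{j=1}^{k_\sigma^-}j!}{\prod_{j=1}^{k_\sigma}j!}.
\end{equation}
By homogeneity, the error term in \eqref{eq:near0} contributes a quantity smaller by a factor $O(t^{-1/2})$.

Let $Y$ be the component of $x$. It contains $\prod_\sigma\binom{k_\sigma}{k_\sigma^+}$ sign vectors. By Lemma \ref{lem:fix}, the sum of \eqref{eq:mehta} over these sign vectors is
\[
t^{\dim Y/2}\operatorname{vol}\big(Y\cap\Fix_c(\pi)\big).
\]
Summing over the components gives \eqref{eq:main}. \qed

\subsection{Non-vanishing}

In this subsection all groups are taken over $F_S$. We first show that the unfolding can be inverted.

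\begin{lemma}\label{lem:invert}
For $0\le p\le n$, let $\cF^p$ be a continuous function on $G$. Assume that it is left invariant under $H_{n-p}$ and transforms on the left by $\psi_p$ under $U_p$. Suppose that
\[
\sum_p\int_{H_{n-p}U_p^H\backslash H}\cF^p(hg)\,\phi(h)\,dh=0
\]
for all $g$ (and all $\Phi$, if $m=0$), the integrals being absolutely convergent. Then every $\cF^p$ is zero.
\end{lemma}

\begin{proof}
For $0\le j\le n$ with $j+m\ge1$, put
\[
I_j(g)=\sum_{p\ge j}\int_{H_{n-p}(U_p\cap H_{n-j})\backslash H_{n-j}}\cF^p(hg)\,dh .
\]
By Fubini's theorem, these integrals converge absolutely for almost all $g$.

Let $q=n-j\ge1$. For almost every $v\in F_S^{2q}$ we can choose $h_v\in H_q$ with last row $v$. For a column vector $z\in F_S^{2q}$, let $u(z)$ be the unipotent matrix which has $z$ immediately to the right of the block $G_{2q}$.

We have $hu(z)=u(hz)h$ for $h\in H_q$. Also $\psi_j(u(z))=1$, while $\psi_p(u(z))=\psi(e_{2q}z)$ for $p>j$. Integrating in stages through $H_q'$, we get
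\[
I_j(u(z)g)=\cF^j(g)+\int_{F_S^{2q}}I_{j+1}(h_vg)\,\psi(vz)\,dv .
\]
The right side is a constant plus the Fourier transform of an integrable function. So if $I_j=0$ almost everywhere, then $\cF^j=0$ and $I_{j+1}=0$ almost everywhere.

If $m\ge1$, the hypothesis says that $I_0=0$. If $m=0$, it says that
\[
\Phi(0)\cF^0(g)+\int\Phi(v)I_1(h_vg)\,dv=0
\]
for all $\Phi$, whence $\cF^0=0$ and $I_1=0$. Since $I_n=\cF^n$, the lemma follows by induction on $j$.
\end{proof}

\begin{proposition}\label{prop:indep}
Choose one sign vector in each component of $\Fix(\pi)$. For $S$ large, the corresponding forms $Z_{x,S}(\cdot,0)$ are linearly independent. If $m=0$, they are regarded as bilinear forms in $(\varphi,\Phi)$.
\end{proposition}

\begin{proof}
By \eqref{eq:localZ}, we may replace $Z_{x,S}$ by $\zeta_S(0,V_{x,S})$. For $g\in G$, let $\cF_{x,\nu}(g)$ be obtained from the right translate of $V_{x,S}$ by $g$ by performing only the integrations over $h_\nu,\dots,h_b$. Thus $\cF_{x,b+1}=V_{x,S}$.

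We first claim that, for $1\le\nu\le b$, the function $\cF_{x,\nu}$ has two properties. It is left $H_{q_\nu}$-invariant, and it depends on the test function $\Phi_{q_\nu}$ only through its integral.

Indeed, consider the rows formed by the layers of index $\ge\nu$. They have even length. By Proposition \ref{prop:recursion} and \eqref{eq:Zx}, the local zeta integral of the sign vector $+$ for these rows is proportional to a symplectic period. So it has both properties. This holds first for unitary parameters, and then for general ones by meromorphic continuation. By the transitivity of \eqref{eq:constant}, $\cF_{x,\nu}$ is a zeta integral of this kind. The claim follows for general $\lambda$. By Lemma \ref{lem:local} and (RS3), $\cF_{x,\nu}(g)$ is continuous in $\lambda\in i\fa_P^*$, so the claim holds at $\lambda=0$.

Now let $\lambda=0$ and $\varphi\ne0$. Suppose that $\cF_{x,\nu}=0$ for some $1\le\nu\le b$. By the claim, it vanishes for every choice of $\Phi_{q_\nu}$. Lemma \ref{lem:invert} for the group $G_{2q_\nu}$ then gives $\cF_{x,\nu+1}=0$. In view of \eqref{eq:Vnonzero}, we conclude that $\cF_{x,1}\ne0$.

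Suppose that $\sum_x\kappa_x\,\zeta_S(0,V_{x,S})=0$ for all data, with constants $\kappa_x$. By continuity, the relation also holds for all right translates. Lemma \ref{lem:invert} gives
\[
\sum_{x:\,p_0=p}\kappa_x\,\cF_{x,1}=0\qquad\text{for each }p .
\]
As a function on the last block of $Q_p$, each translate of $\cF_{x,1}$ lies in the Whittaker model of the representation induced from $\sC_0$, up to a fixed twist.

The representations carried by $\sC_0$ determine the multiset $\{\pi_i:x_i=1\}$, and hence the component of $x$. By strong multiplicity one, we may take $S$ so large that any two of these induced representations have different supercuspidal supports at some finite place of $S$. Their Whittaker models are then linearly independent. So every $\kappa_x$ is zero.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}(2) and (3)}

Suppose that $\Fix(\pi)$ is non-empty. The main term in \eqref{eq:main} is a linear combination of the forms $Z_{x,S}$ attached to the components of dimension $D$. All its coefficients are non-zero, so it is non-zero by Proposition \ref{prop:indep}. If $\Fix(\pi)$ is empty, the sum in \eqref{eq:Et} is empty. This proves (2).

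If $\Fix(\pi)$ is finite, then $\Fix(\pi)=X(\pi)$ and $\Delta_x=1$ for all $x$. So each $\cZ_x/\Delta_\pi$ is holomorphic at $0$, with value $C_x(\varphi)$. This is \eqref{eq:finite}.

Conversely, suppose that $\cP(E^\natural(\varphi,\lambda))$ is holomorphic at $0$ for all data. Then $\cP(E_t(\varphi))$ is bounded as $t\to\infty$, by \eqref{eq:Et}. Parts (1) and (2) force $D=0$. \qed

\subsection{Proof of Corollary \ref{cor:ext}}

If $\Fix(\pi_0)$ is finite, the extension exists by \cite[\S\S5.1, 6.1]{LX}.

Conversely, let $\cP^*$ be a continuous extension to $\cT_\chi([G])$. The family $\cP^*(E(\varphi,\lambda))$ is moderate and satisfies the functional equations. Applying $\cP^*$ to \eqref{eq:langlands} shows that it is a density for $\cP$. By uniqueness, it equals \eqref{eq:density}.

Since $E^\natural(\varphi,\lambda)$ is holomorphic at $0$ with values in $\cT_\chi([G])$, so is its period. Theorem \ref{thm:main}(3) now shows that $\Fix(\pi_0)$ is finite. \qed

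\appendix

\section{Computation of the fixed locus and its volume}\label{app}

\subsection{The fixed locus}

The cotangent space of $\check X$ at $x$ consists of the matrices that anticommute with $x$. So $x\mapsto(x,\mathbf f)$ identifies $\Fix(\pi)$ with a set of points of $T^*\check X$ above $\mathbf f$. They are the points whose base point is fixed by $\Gamma$ and by the diagonal torus of $\SL_2$. This is the description of the fixed points on the Slodowy slice in \cite[\S14.3]{BZSV}.

Group the rows according to the distinct representations $\sigma$ among the $\pi_i$:
\[
\C^{2n+m}=\bigoplus_\sigma\C^{r_\sigma}\otimes\Sym^{d_\sigma-1}\otimes\,\C^{k_\sigma},\qquad n_\sigma=r_\sigma d_\sigma .
\]

\begin{lemma}\label{lem:fix}
The components of $\Fix(\pi)$ are indexed by the decompositions $k_\sigma=k_\sigma^++k_\sigma^-$ such that
\[
\sum_{d_\sigma\text{ odd}}r_\sigma(k_\sigma^+-k_\sigma^-)=m.
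\]
The component $Y$ attached to such a decomposition is $\prod_\sigma\GL_{k_\sigma}/(\GL_{k_\sigma^+}\times\GL_{k_\sigma^-})$, and $\dim Y=2\sum_\sigma k_\sigma^+k_\sigma^-$. The sign vectors in $Y$ form one orbit under the permutations of isomorphic factors of $\pi$. The manifold $Y\cap\Fix_c(\pi)$ has real dimension $\dim Y$ and volume
\[
\prod_\sigma n_\sigma^{k_\sigma^+k_\sigma^-}\,\frac{\prod_{j<k_\sigma^+}j!\,\prod_{j<k_\sigma^-}j!}{\prod_{j<k_\sigma}j!}.
\]
\end{lemma}

\begin{proof}
Let $\varepsilon$ act on the weight vectors of $\Sym^{d-1}$ by alternating signs, with $+1$ on the highest one. It anticommutes with $\mathbf e$ and $\mathbf f$. Its trace is $1$ if $d$ is odd, and $0$ if $d$ is even.

By Schur's lemma, the elements of $\Fix(\pi)$ are the operators $\bigoplus_\sigma1\otimes\varepsilon\otimes x_\sigma$ of trace $m$, where $x_\sigma$ is an involution of $\C^{k_\sigma}$. The sign vectors are the elements for which every $x_\sigma$ is diagonal. This gives all the assertions except the last.

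The Hermitian points of $Y$ form a product of Grassmannians. On the factor indexed by $\sigma$, the induced metric is $n_\sigma$ times the metric for which a line has area $1$. For the latter metric, the volume of the Grassmannian of $a$-planes in $\C^{a+a'}$ is its Pl\"ucker degree divided by $(aa')!$. This equals $\prod_{j<a}j!\prod_{j<a'}j!\big/\prod_{j<a+a'}j!$.
\end{proof}

\subsection{The $L$-functions}

The maps $\Sym^{d_j-1}\to\Sym^{d_i-1}$ that commute with $\mathbf e$ have a basis $Y_l$, for $0\le l<\min(d_i,d_j)$. The map $Y_l$ sends the lowest weight vector to $\mathbf f^l$ applied to the highest weight vector. It has weight $d_i+d_j-2-2l$.

Conjugation by a sign vector $x$ multiplies $Y_l$ by $x_ix_j(-1)^{l+d_j-1}$. Hence $\Hom(\C^{r_j},\C^{r_i})\otimes Y_l$ lies in $\fp_x$ exactly when $(-1)^{l+d_j}=x_ix_j$.

Attach to this summand the function $L(s,\tau_i\times\tau_j^\vee)$, with $s$ shifted by half the weight. This gives the formula for $L(s,\fp_x)$ in \eqref{eq:L}. In the same way, $L(s,\fn)$ is attached to the centralizer of $\mathbf e$ in the nilpotent radical of the dual parabolic subalgebra.

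\end{document}
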